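\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\D{\mathbb{D}}
\def\H{{\mathcal{H}}}
\def\U{{\mathcal{U}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On dilation properties of Ritt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Ritt operator $T$ on a super-reflexive Banach space dilates to an
invertible isometry $U$ of a super-reflexive space. No functional calculus, square
function estimate or $R$-boundedness is assumed. The dilation can be taken symmetric,
that is, $T^{|n|}=QU^nJ$ for all $n\in\Z$. In this form it characterizes Ritt operators
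among the operators whose spectrum does not contain $-1$. If $T$ is a contraction, then
$J$ and $Q$ can be chosen contractive. We also dilate any finite commuting family of Ritt
operators, and we characterize bounded analytic semigroups in the same way.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of Sz.-Nagy and of Akcoglu and Sucheston \cite{AS} realize the powers of an
operator as compressions of the powers of an isometry, which acts on a space of the same
kind as the original one. Ritt operators form one of the few classes for which such
results exist on general Banach spaces. The known theorems are derived from the
$\H^\infty$ functional calculus, a property that a Ritt operator may well fail to have.
Our aim is to show that within super-reflexive spaces no functional calculus is needed,
and that Ritt operators are in fact characterized by a dilation property.

Let $X$ be a complex Banach space and let $\D$ be the open unit disc. An operator
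$T\in B(X)$ is a Ritt operator if $\sigma(T)\subset\overline{\D}$ and
$(\lambda-1)R(\lambda,T)$ is bounded on $\{|\lambda|>1\}$, where
$R(\lambda,T)=(\lambda-T)^{-1}$. By \cite{Ly,NZ} this amounts to
\begin{equation}\label{Ritt}
\sup_{n\geq 0}\norm{T^n}<\infty\qquad\text{and}\qquad
\sup_{n\geq 1}n\norm{T^n-T^{n-1}}<\infty,
\end{equation}
and it implies $\sigma(T)\subset\D\cup\{1\}$. A \emph{dilation} of $T$ on a Banach space
$Y$ consists of an invertible isometry $U$ of $Y$ and two bounded maps $J\colon X\to Y$
and $Q\colon Y\to X$ such that
\begin{equation}\label{dil}
T^n=QU^nJ,\qquad n\geq 0.
\end{equation}
We call it \emph{contractive} if $J$ and $Q$ are contractions, and \emph{symmetric} if
\begin{equation}\label{sym}
T^{|n|}=QU^nJ,\qquad n\in\Z.
\end{equation}
Any power bounded operator has a dilation on $\ell^1(\Z;X)$, so everything depends on the
geometry required of $Y$.

Suppose that $X$ is reflexive and that $X$ and $X^*$ have finite cotype. Arhancet,
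Fackler and Le Merdy \cite[Thm. 4.1]{AFL} proved that a Ritt operator on $X$ has a
dilation on a Bochner space $L^p(\Omega;X)$, provided that it has a bounded $\H^\infty$
functional calculus on a Stolz domain in the sense of \cite{LM}. This extended results
from \cite{FW,ALM}. Versions for commuting families, again under functional calculus
assumptions, appear in \cite{MR,ArLM,LMR}. The assumption is a real restriction. It fails
for some Ritt operators on Hilbert space \cite{LM}, and Lancien and Le Merdy \cite{LLM}
showed that on general Banach spaces it does not even follow from polynomial boundedness.
A different approach is due to Fackler and Gl\"uck \cite{FG}. They proved that if $X$ is
super-reflexive, then any operator in the weakly closed convex hull of the invertible
isometries of $X$ has a contractive dilation on a super-reflexive space.

We will prove that \emph{every Ritt operator on a super-reflexive space has a symmetric
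dilation on a super-reflexive space}. Conversely, an operator with such a dilation is a
Ritt operator as soon as $-1\notin\sigma(T)$. This is Theorem \ref{main} in Section 3.
The direct statement seems to be new even when $X$ is a Hilbert space and only (\ref{dil})
is required. In that case $Y$ cannot be a UMD space in general (Remark \ref{UMD}), so
the spaces $L^p(\Omega;X)$ are of no use. We replace them by a variant of the James tree
space, and the main step is to show that this space is super-reflexive. This is done in
Section 2.

In Section 4 we deduce that any finite commuting family of Ritt operators has a joint
dilation, which can be made contractive when the operators are contractions. We also show
that a $C_0$-semigroup $(T_t)_{t\geq 0}$ on a super-reflexive space is bounded analytic
if and only if $(T_{|t|})_{t\in\R}$ dilates to a group of isometries of a super-reflexive
space. Our proof gives no explicit modulus of convexity for $Y$, and it does not apply to
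arbitrary power bounded operators, even on Hilbert space.

\section{Super-reflexive spaces and a tree construction}

A Banach space is super-reflexive if all its ultrapowers are reflexive. By Enflo's
theorem, this holds if and only if it has an equivalent uniformly convex norm. The
property passes to subspaces, quotients, duals, finite direct sums and ultrapowers, and
from $X$ to $L^p(\Omega;X)$ for $1<p<\infty$. We refer to \cite{Pi} for this background.
We write $p'$ for the conjugate exponent of $p$. We will use the following four facts.

\begin{itemize}
\item[(A)] If $W$ is not super-reflexive, then for any $n\geq 1$ there exist
$\xi_1,\ldots,\xi_n$ in its unit ball such that
$$
\Bigl\Vert\sum_{i\leq j}\xi_i-\sum_{i>j}\xi_i\Bigr\Vert>n-\tfrac12,\qquad j=1,\ldots,n.
$$
This is the characterization of super-reflexivity by $J$-convexity, see \cite{JS,Pi}.

\item[(B)] Let $V$ be super-reflexive, let $K>0$ and let $a<b$ be real numbers. If $n$ is
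large enough, there do not exist $u_1,\ldots,u_n\in V$ and $v_1,\ldots,v_n\in V^*$, of
norm at most $K$, such that $\re\langle u_i,v_j\rangle\geq b$ for $i<j$ and
$\re\langle u_i,v_j\rangle\leq a$ for $i>j$. Otherwise an ultrapower of $V$ and its dual
would contain infinite sequences of this kind, and their weak cluster points $u,v$ would
satisfy $b\leq\re\langle u,v\rangle\leq a$.

\item[(C)] Let $Z$ be super-reflexive and let $K\geq 1$. There exist $r\in(1,\infty)$ and
$C_0$ such that $(\sum_l\norm{z_l}^r)^{1/r}\leq C_0\norm{\sum_l z_l}$ for any finite basic
sequence $(z_l)$ in $Z$ with basis constant at most $K$. This is due to James \cite{J1}.

\item[(D)] If $(G_0,G_1)$ is an interpolation couple and $G_0$ is super-reflexive, then the
complex interpolation space $[G_0,G_1]_\theta$ is super-reflexive for $0<\theta<1$. This
follows from \cite{CR}, after renorming $G_0$.
\end{itemize}

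Let $\N=\{0,1,\ldots\}$ and let $\mathcal D$ be the tree of dyadic intervals
$$
d=\{m2^k,\ldots,(m+1)2^k-1\},\qquad k,m\in\N.
$$
We call $k=k(d)$ the level of $d$. The parent of $d$ is the interval of level $k+1$ which
contains $d$. A \emph{segment} is a set of the form
$$
S=\{d\in\mathcal D\,:\,d_0\subset d\subset d_1\},
$$
where $d_0\subset d_1$ belong to $\mathcal D$. We call $d_0$ its bottom and $d_1$ its top.
If two segments meet, their intersection is a segment and it contains the top of one of
them. Hence if $\mathcal S$ and $\mathcal S'$ are two families of pairwise disjoint
segments, then
\begin{equation}\label{count}
\#\bigl\{(S,S')\in\mathcal S\times\mathcal S'\,:\,S\cap S'\neq\emptyset\bigr\}
\leq\#\mathcal S+\#\mathcal S'.
\end{equation}

\begin{Lem}\label{cells}
The union of $m$ segments can be partitioned into at most $3m$ segments, called cells, in
such a way that each of the given segments is a union of cells.
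\end{Lem}

\begin{proof}
The join of two dyadic intervals is the smallest dyadic interval containing both. Mark the
bottoms of the given segments, the parents of their tops, and the joins of any two
bottoms. The joins add at most $m-1$ elements, so at most $3m$ intervals are marked.
Every marked interval contains a bottom, hence the join of two marked intervals is marked.

Let $d$ belong to one of the given segments. By the above, there is a largest marked
interval $b$ contained in $d$. Let $\Gamma_b$ be the chain of all dyadic intervals whose
largest marked subinterval is $b$. It starts at $b$ and stops just before the next marked
interval containing $b$, if there is one. Suppose that a given segment $S$ meets
$\Gamma_b$. Its bottom is marked, hence contained in $b$, and therefore $b\in S$. The
parent of its top is marked as well, so $\Gamma_b\subset S$. The sets $\Gamma_b$ obtained
in this way are the required cells.
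\end{proof}

Now let $Z$ be a super-reflexive space with a Schauder decomposition $(Z_k)_{k\geq 0}$ and
coordinate projections $P_k$. For a segment $S$, set $P_S=\sum_{d\in S}P_{k(d)}$. Nonzero
consecutive blocks of a vector form a basic sequence with a uniformly bounded constant.
Thus (C) and H\"older's inequality provide $r\in(1,\infty)$ and $C_0$ such that
\begin{equation}\label{lower}
\sum_{l=1}^m\norm{P_{S_l}z}\leq C_0\,m^{1/r'}\norm{z},\qquad z\in Z,
\end{equation}
whenever $S_1,\ldots,S_m$ are pairwise disjoint segments lying in one chain of
$\mathcal D$. We fix two numbers $\alpha$ and $s$ with
\begin{equation}\label{param}
\frac{1}{r'}<\alpha<\frac1s<1.
\end{equation}

Consider finitely supported families $\xi=(\xi_d)_{d\in\mathcal D}$ with
$\xi_d\in Z_{k(d)}$. For a subset $E$ of a segment, let $\xi(E)=\sum_{d\in E}\xi_d\in Z$.
We set
$$
N_m(\xi)=\max_{\mathcal S}\sum_{S\in\mathcal S}\norm{\xi(S)},
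$$
where $\mathcal S$ runs over all families of at most $m$ pairwise disjoint segments. Then
we define
$$
\tau_\nu(\xi)=2^{-\alpha\nu}N_{2^\nu}(\xi)\qquad\text{and}\qquad
\norm{\xi}_W=\Bigl(\sum_{\nu\geq 0}\tau_\nu(\xi)^s\Bigr)^{1/s},
$$
and we let $W$ be the completion for this norm. The use of disjoint segments comes from
the James tree space \cite{J2}, and the weights are modeled on the spaces of Pisier and Xu
\cite{PX}. Neither of those spaces is reflexive. Tree constructions that preserve
reflexivity can be found in \cite{Ku} and the references therein.

Each branch of $\mathcal D$ carries a complemented copy of $Z$. Indeed for $n\in\N$, let
$\iota_nz$ be the family equal to $P_{k(d)}z$ if $n\in d$ and to $0$ otherwise, and let
$\rho_n\xi=\sum_{d\ni n}\xi_d$. By (\ref{lower}) we have
$N_m(\iota_nz)\leq C_0m^{1/r'}\norm{z}$ for finitely supported $z$. Moreover
$\norm{\rho_n\xi}\leq N_1(\xi)$. Since $\alpha>1/r'$, we obtain uniformly bounded maps
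$\iota_n\colon Z\to W$ and $\rho_n\colon W\to Z$. They satisfy
\begin{equation}\label{branch}
\rho_m\iota_n=\sum_{k\geq\ell(m,n)}P_k,
\end{equation}
where $\ell(m,n)$ is the level of the smallest dyadic interval containing $m$ and $n$.

\begin{Prop}\label{tree}
The space $W$ is super-reflexive.
\end{Prop}

\begin{proof}
By (\ref{param}) we have $\alpha+1/s'<1$. So we may fix an integer $L\geq 1$ such that
\begin{equation}\label{L}
L^{1/s'}(12L)^\alpha<\frac{L}{8}.
\end{equation}
Let $\lambda$ be the integer for which $6L\leq 2^\lambda<12L$.

Assume that $W$ is not super-reflexive. Let $n$ be a large integer and let
$\xi_1,\ldots,\xi_n$ be given by (A). We may suppose that they are finitely supported. By
the definition of the norm, the $j$-th vector appearing in (A) is normed by a functional
of the form
$$
\Phi_j(\xi)=\sum_{\nu\geq 0}c_{j,\nu}\,2^{-\alpha\nu}\sum_{S\in\mathcal S_{j,\nu}}
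\langle\xi(S),z^*_{j,\nu,S}\rangle .
$$
Here $(c_{j,\nu})_\nu$ is a nonnegative sequence in the unit ball of $\ell^{s'}$,
$\mathcal S_{j,\nu}$ consists of at most $2^\nu$ pairwise disjoint segments, and
$\norm{z^*_{j,\nu,S}}\leq 1$. Since $\norm{\Phi_j}\leq 1$, we get
\begin{equation}\label{James}
\re\Phi_j(\xi_i)>\tfrac12\quad\text{if }i\leq j,\qquad\quad
\re\Phi_j(\xi_i)<-\tfrac12\quad\text{if }i>j.
\end{equation}

For $R\subset\{1,\ldots,n\}$, let $\Omega_{R,\nu}$ be the union of all segments belonging
to the families $\mathcal S_{j,\nu}$ with $j\in R$. Define $\Phi_{j,R}$ in the same way as
$\Phi_j$, with $\xi(S)$ replaced by $\xi(S\setminus\Omega_{R,\nu})$. We will show that for
a suitable $R$ these functionals can be neglected in (\ref{James}), and that what remains
takes place in a fixed super-reflexive space.

\smallskip
\emph{Step 1.} Let $\#R\leq L$, let $j_1,\ldots,j_L$ be distinct indices and set
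$R_u=R\cup\{j_{u+1},\ldots,j_L\}$. We claim that
\begin{equation}\label{petals}
\sum_{u=1}^L\bigl|\Phi_{j_u,R_u}(\xi)\bigr|<\frac L8
\qquad\text{whenever }\norm{\xi}_W\leq 1.
\end{equation}
For each $\nu$, apply Lemma \ref{cells} to the segments of the families
$\mathcal S_{j,\nu}$ with $j\in R\cup\{j_1,\ldots,j_L\}$. There are at most
$2^{\nu+\lambda}$ cells. The sets $\Omega_{\{j_u\},\nu}\setminus\Omega_{R_u,\nu}$, for
$u=1,\ldots,L$, are pairwise disjoint unions of cells. Let $g_{u,\nu}$ be $2^{-\alpha\nu}$
times the sum of $\norm{\xi(\Gamma)}$ over the cells $\Gamma$ of the $u$-th set. Then
$$
\sum_u g_{u,\nu}\leq 2^{\alpha\lambda}\tau_{\nu+\lambda}(\xi)
\qquad\text{and}\qquad
\bigl|\Phi_{j_u,R_u}(\xi)\bigr|\leq\Bigl(\sum_\nu g_{u,\nu}^s\Bigr)^{1/s}.
$$
By H\"older's inequality, the sum in (\ref{petals}) is at most
$$
L^{1/s'}\Bigl(\sum_{\nu}\sum_u g_{u,\nu}^s\Bigr)^{1/s}
\leq L^{1/s'}\Bigl(\sum_{\nu}\Bigl(\sum_u g_{u,\nu}\Bigr)^s\Bigr)^{1/s}
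\leq L^{1/s'}2^{\alpha\lambda}.
$$
The claim follows from (\ref{L}).

\smallskip
\emph{Step 2.} Let $V=\ell^s(\ell^r(Z))$, which is super-reflexive, and let $\#R\leq 2L$.
We claim that there exist $u_i\in V$ and $v_j\in V^*$, with norms bounded by a constant $K$
independent of $n$ and $R$, such that
\begin{equation}\label{kernel}
\langle u_i,v_j\rangle=\Phi_j(\xi_i)-\Phi_{j,R}(\xi_i),\qquad 1\leq i,j\leq n.
\end{equation}
By Lemma \ref{cells}, $\Omega_{R,\nu}$ is partitioned by a family $\mathcal G_\nu$ of at
most $2^{\nu+\lambda}$ segments. For $\Gamma\in\mathcal G_\nu$, define
$w_{j,\nu,\Gamma}\in Z^*$ by
$$
\langle z,w_{j,\nu,\Gamma}\rangle=\sum_{S\in\mathcal S_{j,\nu},\ S\cap\Gamma\neq\emptyset}
\langle P_{S\cap\Gamma}\,z,z^*_{j,\nu,S}\rangle .
$$
Then set
$$
u_i=\bigl(2^{(1/r'-\alpha)\nu}\xi_i(\Gamma)\bigr)_{\nu\geq 0,\,\Gamma\in\mathcal G_\nu},
\qquad
v_j=\bigl(c_{j,\nu}2^{-\nu/r'}w_{j,\nu,\Gamma}\bigr)_{\nu\geq 0,\,\Gamma\in\mathcal G_\nu}.
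$$
Since $P_{S\cap\Gamma}\,\xi(\Gamma)=\xi(S\cap\Gamma)$, the identity (\ref{kernel}) holds.

By (\ref{lower}), $\norm{w_{j,\nu,\Gamma}}^{r'}$ is at most $C_0^{r'}$ times the number of
$S\in\mathcal S_{j,\nu}$ meeting $\Gamma$. Summing over $\Gamma$ and using (\ref{count}), we
find that $\norm{v_j}\leq C_0(1+2^\lambda)^{1/r'}$.

To estimate $u_i$, arrange the numbers $\norm{\xi_i(\Gamma)}$, $\Gamma\in\mathcal G_\nu$,
in a nonincreasing sequence $a_1\geq a_2\geq\cdots$. Then
$a_{2^\mu}\leq 2^{-\mu}N_{2^\mu}(\xi_i)=2^{(\alpha-1)\mu}\tau_\mu(\xi_i)$. Hence
$$
2^{(1/r'-\alpha)\nu}\Bigl(\sum_l a_l^r\Bigr)^{1/r}
\leq 2^{(1/r'-\alpha)\nu}\sum_{\mu=0}^{\nu+\lambda}2^{\mu/r}a_{2^\mu}
\leq\sum_{\mu=0}^{\nu+\lambda}2^{(\alpha-1/r')(\mu-\nu)}\tau_\mu(\xi_i).
$$
As $\alpha>1/r'$, Young's convolution inequality bounds the $\ell^s$-norm of this sequence
in $\nu$ by a constant depending only on $\alpha$, $r$ and $\lambda$. This proves the claim.

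\smallskip
\emph{Step 3.} Let $0\leq a,b<L$ and consider an increasing $(a+b+2)$-tuple of indices. Let
$R$ be formed of its first $a$ and its last $b$ entries, and let $i<j$ be the other two. We
color the tuple according to which of the following two conditions it satisfies:
$$
(+)\quad|\Phi_{j,R}(\xi_i)|\leq\tfrac14,\qquad\qquad
(-)\quad|\Phi_{i,R}(\xi_j)|\leq\tfrac14 .
$$
Apply Ramsey's theorem once for each pair $(a,b)$. We obtain a set $\Delta$ of indices such
that the color of a tuple from $\Delta$ depends only on $(a,b)$. We can make $\Delta$ as
large as we wish by taking $n$ large.

Fix $a$. Choose in $\Delta$ a set $R$ with $a$ elements, followed by indices
$i<j_1<\cdots<j_L$. The number $\Phi_{j_u,R_u}(\xi_i)$ decides whether $(+)$ holds for the
pair $(a,L-u)$. By (\ref{petals}), $(+)$ therefore fails for fewer than $L/2$ values of $b$.

Next fix $b$. Choose in $\Delta$ indices $j_L<\cdots<j_1<i$, followed by a set $R$ with $b$
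elements. In the same way, $(-)$ fails for fewer than $L/2$ values of $a$.

Consequently some pair $(a,b)$ satisfies both $(+)$ and $(-)$. Let $R$ consist of the first
$a$ and the last $b$ elements of $\Delta$. Then $|\Phi_{j,R}(\xi_i)|\leq\frac14$ for all
distinct $i,j\in\Delta\setminus R$. For these indices, (\ref{James}) and (\ref{kernel}) give
$$
\re\langle u_i,v_j\rangle>\tfrac14\quad\text{if }i<j,\qquad\quad
\re\langle u_i,v_j\rangle<-\tfrac14\quad\text{if }i>j.
$$
When $\Delta$ is large enough, this contradicts (B).
\end{proof}

\section{Main result}

The goal of this section is Theorem \ref{main}. We will split $T^{|n|}$ into two parts. The
first one is dilated with the help of the space $W$, and the second one by interpolation.

Up to and including Proposition \ref{second}, $T$ is a Ritt operator on a super-reflexive
space $X$ such that $T^n\to 0$ strongly. The letter $C$ stands for constants depending only
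on $X$ and $T$. Let $A=I-T$. It follows from (\ref{Ritt}) that
\begin{equation}\label{decay}
\norm{A^jT^n}\leq C(n+1)^{-j},\qquad j=0,1,2,\quad n\geq 0.
\end{equation}
For $k\geq 0$, let $n_k=2^k-1$ and $m_k=\lfloor n_k/3\rfloor$, so that $m_k+1\geq 2^k/3$. We
set
$$
E_k=I-(I-T^{n_k})^3,\qquad\Psi_k=E_k-E_{k+1},\qquad D_k=2^kAT^{m_k}.
$$
We have $E_0=I$ and $E_k=T^{n_k}(3I-3T^{n_k}+T^{2n_k})$. Thus $(E_k)$ is bounded and tends
strongly to $0$, and $\sum_k\Psi_k=I$ strongly. By (\ref{decay}),
\begin{equation}\label{DE}
\norm{D_k}\leq C,\qquad\norm{AD_k}\leq C2^{-k},\qquad\norm{AE_k}\leq C2^{-k}.
\end{equation}
With $a=I-T^{n_{k+1}}$ and $b=I-T^{n_k}$, we have
$\Psi_k=T^{n_k}(I-T^{2^k})(a^2+ab+b^2)$. Each of the operators $a$, $b$ and $I-T^{2^k}$ is
the product of $2^kA$ and a polynomial in $T$ of norm at most $C$. Therefore
\begin{equation}\label{factor}
\Psi_k=D_k^3L_k,
\end{equation}
where the $L_k$ are polynomials in $T$ with $\norm{L_k}\leq C$.

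In the same way, (\ref{DE}) gives $\norm{(I-E_k)D_l}\leq C2^{k-l}$ for $l\geq k$ and
$\norm{E_kD_l}\leq C2^{l-k}$ for $l<k$. Hence any finite sequence $(x_l)$ in $X$ satisfies
\begin{equation}\label{almost}
\Bigl\Vert\sum_{l\geq k}D_lx_l-E_k\sum_{l\geq 0}D_lx_l\Bigr\Vert\leq C\sup_l\norm{x_l},
\qquad k\geq 0.
\end{equation}

The next lemma adapts the classical argument behind (C).

\begin{Lem}\label{LP}
There exists $p\in(1,2]$ such that
$$
\Bigl\Vert\sum_kD_kx_k\Bigr\Vert\leq C\Bigl(\sum_k\norm{x_k}^p\Bigr)^{1/p}
\qquad\text{and}\qquad
\Bigl(\sum_k\norm{D_kx}^{p'}\Bigr)^{1/p'}\leq C\norm{x}
$$
for any finite sequence $(x_k)$ in $X$ and any $x\in X$.
\end{Lem}

\begin{proof}
We may assume that $X$ is uniformly convex. Let $\omega(N)$ be the supremum of
$\norm{\sum_lD_lx_l}$ over all sequences in the unit ball with at most $N$ nonzero terms. A
sum with at most $2N$ terms can be written as $u+v$, where $u$ collects the indices $l<k$,
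$v$ collects the indices $l\geq k$, and $\norm{u},\norm{v}\leq\omega(N)$. Applying
(\ref{almost}) to $v-u$, we get $\norm{v}\leq K(\norm{u-v}+1)$ for some constant $K\geq 1$.

If $\omega(N)\geq 4K$ and $\norm{v}\geq\omega(N)/2$, then $\norm{u-v}\geq\omega(N)/(4K)$. By
uniform convexity, $\norm{u+v}\leq(2-\delta)\omega(N)$ for a fixed $\delta\in(0,\frac12]$.
In the other cases, $\norm{u+v}$ is at most $8K$ or at most $\frac32\omega(N)$. Thus
$$
\omega(2N)\leq\max\{8K,(2-\delta)\omega(N)\},
$$
and so $\omega(2^\mu)\leq C(2-\delta)^\mu$ for all $\mu\geq 0$.

Take $p\in(1,2]$ with $2^{1/p}>2-\delta$ and suppose that $\sum_k\norm{x_k}^p\leq 1$.
Arrange the $x_k$ by decreasing norm and group them into blocks of $1,2,4,\ldots$ terms. The
terms in the block of size $2^\mu$ have norm at most $2^{-\mu/p}$. Hence
$\norm{\sum_kD_kx_k}\leq\sum_\mu2^{-\mu/p}\omega(2^\mu)\leq C$.

The same proof applies to the operators $D_k^*$ on $X^*$, possibly with a smaller $p$. The
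second inequality follows by duality.
\end{proof}

We now turn the operators $\Psi_k$ into projections, in the spirit of Pe\l czy\'nski's
construction \cite{Pe}.

\begin{Lem}\label{Z}
There exist a super-reflexive space $Z$ with a Schauder decomposition, with coordinate
projections $P_k$, and bounded maps $J_0\colon X\to Z$ and $Q_0\colon Z\to X$ such that
$Q_0P_kJ_0=\Psi_k$ for all $k\geq 0$.
\end{Lem}

\begin{proof}
Let $Z$ be the completion of the finitely supported sequences $z=(z_k)_{k\geq 0}$ in $X$
for the norm
$$
\norm{z}_Z=\Bigl\Vert\sum_kD_kz_k\Bigr\Vert+\Bigl(\sum_k\norm{z_k}^{p'}\Bigr)^{1/p'}.
$$
It embeds into $X\oplus\ell^{p'}(X)$, so it is super-reflexive. By (\ref{almost}), the
coordinates form a Schauder decomposition. Let $Q_0z=\sum_kD_kz_k$ and
$J_0x=(D_k^2L_kx)_{k\geq 0}$. By (\ref{factor}), the part of $J_0x$ with indices
$a\leq k<b$ has norm at most
$$
\norm{E_ax-E_bx}+C\Bigl(\sum_{k\geq a}\norm{D_kx}^{p'}\Bigr)^{1/p'}.
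$$
By Lemma \ref{LP}, this is at most $C\norm{x}$, and it tends to $0$ as $a\to\infty$. So
$J_0$ is a bounded map into $Z$. The required identity is (\ref{factor}).
\end{proof}

Let $\gamma_k(n)=\max\{1-2^{-k}|n|,0\}$ for $k\geq 0$ and $n\in\Z$, and let
$\gamma_{-1}=0$. For fixed $n$, the sequence $\gamma_k(n)$ increases to $1$. We define
$$
F(n)=\sum_{k\geq 0}\bigl(\gamma_k(n)-\gamma_{k-1}(n)\bigr)E_k=\sum_{k\geq 0}\gamma_k(n)\Psi_k .
$$
The second series converges strongly, and the equality follows by summation by parts. We
dilate $F$ by the familiar device of averaging over translates of the dyadic grid.

\begin{Prop}\label{first}
There exist a super-reflexive space $Y_1$, an invertible isometry $U_1$ of $Y_1$ and bounded
maps $J_1,Q_1$ such that $F(n)=Q_1U_1^nJ_1$ for all $n\in\Z$.
\end{Prop}

\begin{proof}
Let $W$ be the space of Section 2 built on the space $Z$ of Lemma \ref{Z}. For a finitely
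supported function $f\colon\Z\to X$ and $h\in\N$, let
$$
\Lambda_hf=\sum_{n\geq-h}\iota_{n+h}J_0f(n)\in W.
$$
This is bounded in $h$. Fix a free ultrafilter $\U$ on the positive integers and consider
the seminorm
$$
|f|=\lim_{N,\U}\Bigl(\frac1N\sum_{h=0}^{N-1}\norm{\Lambda_hf}_W^2\Bigr)^{1/2}.
$$
Let $Y_1$ be the associated Hausdorff completion. It embeds isometrically into an ultrapower
of $\ell^2(W)$, so it is super-reflexive by Proposition \ref{tree}.

Let $(U_1f)(n)=f(n-1)$. Since $\Lambda_hU_1f=\Lambda_{h+1}f$, the map $U_1$ extends to an
invertible isometry of $Y_1$. Let $J_1x$ be the function equal to $x$ at $0$ and to $0$
elsewhere. Then $J_1$ is bounded.

By (\ref{branch}) and Lemma \ref{Z}, we have
$Q_0\rho_h\iota_{h+n}J_0=E_{\ell(h,h+n)}$ for $h\geq|n|$. The set of those $h$ for which
$\ell(h,h+n)\leq k$ has density $\gamma_k(n)$ in $\N$. Since $\gamma_k(n)\to 1$ and $(E_k)$ is
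bounded, we deduce that
$$
\lim_{N\to\infty}\frac1N\sum_{h=0}^{N-1}Q_0\rho_h\Lambda_hf=\sum_{n\in\Z}F(n)f(n).
$$
Denote this vector by $Q_1f$. The left hand side shows that $\norm{Q_1f}\leq C|f|$. The right
hand side shows that $Q_1U_1^nJ_1=F(n)$.
\end{proof}

\begin{Prop}\label{second}
There exist a super-reflexive space $Y_2$, an invertible isometry $U_2$ of $Y_2$ and bounded
maps $J_2,Q_2$ such that $T^{|n|}-F(n)=Q_2U_2^nJ_2$ for all $n\in\Z$.
\end{Prop}

\begin{proof}
Let $H(n)=T^{|n|}-F(n)$. By (\ref{factor}),
$$
H(n)=\sum_{k\geq 0}D_kM_k(n)D_k,\qquad\text{where}\quad
M_k(n)=L_kD_k\bigl(T^{|n|}-\gamma_k(n)I\bigr).
$$
We have
\begin{equation}\label{M}
\norm{M_k(n+1)-M_k(n)}\leq\frac{C2^k}{(2^k+|n|)^2},\qquad
\norm{M_k(n)}\leq\frac{C2^k|n|}{(2^k+|n|)^2}.
\end{equation}
Indeed, $M_k$ is even. For $n\geq 0$, the first estimate follows from (\ref{decay}) applied
to $D_kAT^n=2^kA^2T^{m_k+n}$. It implies the second one for $|n|\leq 2^k$, because
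$M_k(0)=0$. For $|n|>2^k$ we have $M_k(n)=2^kL_kAT^{m_k+|n|}$, and we use (\ref{decay}) again.

Let $p$ be as in Lemma \ref{LP}. For $u\colon\Z\to X$, define
$$
\norm{u}_k^p=2^{-k}\sum_{n\in\Z}\Bigl(\norm{u(n)}^p+2^{kp}\norm{u(n+1)-u(n)}^p\Bigr).
$$
Any interval of $2^k$ integers contains a point where the norm of $u$ is at most
$\norm{u}_k$. By H\"older's inequality, the oscillation of $u$ on that interval is at most
$\norm{u}_k$ too. Hence $\sup_n\norm{u(n)}\leq 2\norm{u}_k$.

Let $\mathcal B$ be the space of sequences $(u_k)_{k\geq 0}$ of such functions, with the norm
$(\sum_k\norm{u_k}_k^p)^{1/p}$. It embeds into $\ell^p(X)$, so it is super-reflexive. By
Lemma \ref{LP}, the map $(u_k)\mapsto\sum_kD_ku_k(\cdot)$ is bounded from $\mathcal B$ into
$G_1=\ell^\infty(\Z;X)$. Let $G_0\subset G_1$ be its range, equipped with the quotient norm.
Fix $\theta$ with $1-p/p'<\theta<1$ and set
$$
Y_2=[G_0,G_1]_\theta .
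$$
This space is super-reflexive by (D). The shift $(U_2f)(n)=f(n+1)$ is an invertible isometry
of $G_0$ and of $G_1$, hence of $Y_2$. The map $Q_2f=f(0)$ is bounded on $Y_2$. It remains to
show that $J_2x=H(\cdot)x$ defines a bounded map from $X$ into $Y_2$.

Let $\norm{x}\leq 1$ and $\varepsilon>0$. Write $H(\cdot)x=f_0+f_1$, where $f_0$ collects the
terms $D_kM_k(\cdot)D_kx$ for which $\norm{D_kx}>\varepsilon$. By (\ref{M}) we have
$\sup_n\sum_k\norm{M_k(n)}\leq C$. Hence
$$
\norm{H(\cdot)x}_{G_1}\leq C\qquad\text{and}\qquad\norm{f_1}_{G_1}\leq C\varepsilon .
$$
Since $p>1$, (\ref{M}) also gives $\norm{M_k(\cdot)y}_k\leq C\norm{y}$ for $y\in X$. Using
Lemma \ref{LP} and $p\leq p'$, we obtain
$$
\norm{f_0}_{G_0}\leq C\Bigl(\sum_{\norm{D_kx}>\varepsilon}\norm{D_kx}^p\Bigr)^{1/p}
\leq C\varepsilon^{1-p'/p}.
$$
Choosing $\varepsilon=t^{-p/p'}$, we see that the $K$-functional of the couple $(G_0,G_1)$
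satisfies
$$
K\bigl(t,H(\cdot)x\bigr)\leq C\min\{t,t^{1-p/p'}\},\qquad t>0.
$$
Thus $J_2$ is bounded from $X$ into the real interpolation space $(G_0,G_1)_{\theta,1}$. The
latter embeds continuously into $Y_2$ by \cite[Thm. 4.7.1]{BL}.
\end{proof}

The converse direction rests on the following estimate, where $T$ is again arbitrary.

\begin{Lem}\label{converse}
Let $Y$ be super-reflexive and let $M\geq 1$. There exists $c>0$ such that any $T\in B(X)$
with a symmetric dilation on $Y$ for which $\norm{J}\norm{Q}\leq M$ satisfies
$$
\norm{(\lambda-T)x}\geq c\,|1-\lambda^2|\,\norm{x},\qquad|\lambda|=1,\ x\in X.
$$
\end{Lem}

\begin{proof}
We may assume that $\norm{J}=1$, $\lambda^2\neq 1$ and $\norm{x}=1$. Write
$\norm{(\lambda-T)x}=\varepsilon|1-\lambda^2|$, and choose $x^*\in X^*$ with
$\norm{x^*}=\langle x,x^*\rangle=1$. Let $V=\overline{\lambda}U$ and
$\varphi(n)=\langle QV^nJx,x^*\rangle$. Since the powers of $T$ have norm at most $M$,
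(\ref{sym}) gives
$$
\bigl|\varphi(n)-\lambda^{|n|-n}\bigr|\leq M|n|\,\varepsilon\,|1-\lambda^2|,\qquad n\in\Z.
$$
Choose an integer $m$ with $8\leq m|1-\lambda^2|\leq 10$. For $1\leq i,j\leq N$, set
$$
u_i=\frac1m\sum_{l=0}^{m-1}V^{l-im}Jx,\qquad v_j=(V^{jm})^*Q^*x^*.
$$
These vectors have norm at most $M$, and $\langle u_i,v_j\rangle$ is the mean of $\varphi(n)$
over $(j-i)m\leq n<(j-i+1)m$. On that interval, the mean of $\lambda^{|n|-n}$ equals $1$ if
$i<j$. If $i>j$, its modulus is at most $2/(m|1-\lambda^2|)\leq\frac14$. The difference
between the two means is at most $10MN\varepsilon$.

If $10MN\varepsilon\leq\frac18$, we therefore have $\re\langle u_i,v_j\rangle\geq\frac78$ for
$i<j$ and $\re\langle u_i,v_j\rangle\leq\frac38$ for $i>j$. By (B), this is impossible for
some $N$ depending only on $Y$ and $M$. Thus $c=1/(80MN)$ works.
\end{proof}

\begin{Thm}\label{main}
Let $X$ be a super-reflexive Banach space and let $T\in B(X)$. The following are equivalent.
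\begin{itemize}
\item[(i)] $T$ is a Ritt operator.
\item[(ii)] $-1\notin\sigma(T)$, and there exist a super-reflexive space $Y$, an invertible
isometry $U$ of $Y$ and bounded maps $J\colon X\to Y$ and $Q\colon Y\to X$ such that
$$
T^{|n|}=QU^nJ,\qquad n\in\Z.
$$
\end{itemize}
In this case the dilation can be chosen together with a contractive unital homomorphism $\pi$
from the commutant of $T$ into the commutant of $U$, such that $\pi(S)J=JS$ for any $S$
commuting with $T$.
\end{Thm}

\begin{proof}
Assume (i). By the mean ergodic theorem, $X={\rm Ker}(I-T)\oplus X_0$, where $X_0$ is the
closure of the range of $I-T$. Let $P$ be the projection onto the first summand. By
(\ref{Ritt}), $T^n\to 0$ strongly on $X_0$. Apply Propositions \ref{first} and \ref{second} to
the restriction of $T$ to $X_0$, and set
$$
Y={\rm Ker}(I-T)\oplus_2Y_1\oplus_2Y_2,\qquad U=I\oplus U_1\oplus U_2,
$$
$$
Jx=\bigl(Px,\,J_1(x-Px),\,J_2(x-Px)\bigr),\qquad Q(y_0,y_1,y_2)=y_0+Q_1y_1+Q_2y_2.
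$$
Then $QU^nJ=P+T^{|n|}(I-P)=T^{|n|}$, which proves (ii).

Let $S$ commute with $T$. It commutes with $P$ and with all the polynomials in $T$ used above.
Its coordinatewise action therefore has norm at most $\norm{S}$ successively on $Z$, $W$ and
$Y_1$, and likewise on $\mathcal B$, $G_0$, $G_1$ and $Y_2$. This action commutes with the
shifts and is compatible with $J_1$ and $J_2$. Together with the restriction of $S$ to
${\rm Ker}(I-T)$, it defines $\pi(S)$.

Conversely, assume (ii) and let $M=\norm{J}\norm{Q}$. Then $\norm{T^n}\leq M$, so
$\sigma(T)\subset\overline{\D}$ and $\norm{R(\lambda,T)}\leq M/(|\lambda|-1)$ for
$|\lambda|>1$. Any point of $\sigma(T)$ on the unit circle is an approximate eigenvalue. By
Lemma \ref{converse} and the assumption $-1\notin\sigma(T)$, we get
$\sigma(T)\subset\D\cup\{1\}$ and, for some constant $K$,
$$
\norm{R(\mu,T)}\leq\frac{K}{|1-\mu|},\qquad|\mu|=1,\ \mu\neq 1.
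$$
Let $\lambda=\rho\mu$ with $\rho>1$ and $|\mu|=1$. If $2K(\rho-1)\leq|1-\mu|$, a Neumann series
gives $\norm{R(\lambda,T)}\leq 2K/|1-\mu|$. Otherwise we use the bound $M/(\rho-1)$. Since
$|\lambda-1|\leq(\rho-1)+|1-\mu|$, in both cases
$|\lambda-1|\,\norm{R(\lambda,T)}\leq M(2K+1)$. Hence $T$ is a Ritt operator.
\end{proof}

The operator $T=-I$ shows that the spectral condition in (ii) cannot be omitted.

\begin{remark}\label{UMD}{\rm
One cannot replace `super-reflexive' by `UMD' in the implication (i)$\Rightarrow$(ii), even if
only (\ref{dil}) is required. Indeed, let $T$ be a Ritt operator on a Hilbert space with a
dilation on a UMD space. Then $I-U$ has a bounded $\H^\infty$ functional calculus on every
sector of angle greater than $\frac{\pi}{2}$, see \cite[Section 3]{AFL}. By (\ref{dil}), so
does $I-T$. McIntosh's theorem \cite{McI} and \cite[Prop. 4.1]{LM} then show that $T$ has a
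bounded $\H^\infty$ functional calculus on a Stolz domain. As recalled in Section 1, some Ritt
operators on Hilbert space have no such calculus. For these operators, the space $Y$ of
Theorem \ref{main} is necessarily a super-reflexive space which is not UMD.}
\end{remark}

\section{Commuting families and analytic semigroups}

Three commuting contractions on a Hilbert space need not have commuting unitary dilations
\cite{Pa}. For Ritt operators and super-reflexive dilations, the number of operators is no
obstacle.

\begin{Cor}\label{joint}
Let $T_1,\ldots,T_d$ be commuting Ritt operators on a super-reflexive space $X$. There exist a
super-reflexive space $Y$, commuting invertible isometries $U_1,\ldots,U_d$ of $Y$ and bounded
maps $J\colon X\to Y$ and $Q\colon Y\to X$ such that
$$
T_1^{|n_1|}\cdots T_d^{|n_d|}=QU_1^{n_1}\cdots U_d^{n_d}J,\qquad(n_1,\ldots,n_d)\in\Z^d.
$$
If $T_1,\ldots,T_d$ are contractions, then $J$ can be chosen isometric and $Q$ contractive. In
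particular, every Ritt contraction on a super-reflexive space has a contractive dilation on a
super-reflexive space.
\end{Cor}

\begin{proof}
We argue by induction on $d$. We include in the induction hypothesis a contractive unital
homomorphism $\pi$ from the commutant of the $T_i$ into the commutant of the $U_i$, with
$\pi(S)J=JS$. The case $d=1$ is Theorem \ref{main}.

Suppose that $Y,U_1,\ldots,U_{d-1},J,Q,\pi$ have been constructed for $T_1,\ldots,T_{d-1}$. By
(\ref{Ritt}), $\pi(T_d)$ is a Ritt operator on $Y$. Applying Theorem \ref{main} to it, we obtain
$Y',U'_d,J',Q',\pi'$. For $i<d$, the operator $U_i'=\pi'(U_i)$ and its inverse are contractions,
so $U_i'$ is an invertible isometry. The operators $U_1',\ldots,U_d'$ commute, and
\begin{align*}
QQ'\,{U_1'}^{n_1}\cdots{U_d'}^{n_d}\,J'J
&=Q\,\pi(T_d)^{|n_d|}\,U_1^{n_1}\cdots U_{d-1}^{n_{d-1}}J\\
&=QU_1^{n_1}\cdots U_{d-1}^{n_{d-1}}J\,T_d^{|n_d|}.
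\end{align*}
The new homomorphism is $\pi'\circ\pi$. This completes the induction.

If the $T_i$ are contractions, equip $Y$ with the equivalent norm
$$
|y|=\max\Bigl\{\frac{\norm{y}}{\norm{J}}\,,\ \sup_{n\in\Z^d}
\norm{QU_1^{n_1}\cdots U_d^{n_d}y}\Bigr\}.
$$
Each $U_i$ remains an isometry, and we have $\norm{Qy}\leq|y|$ and $|Jx|=\norm{x}$.
\end{proof}

We finally turn to semigroups. Let $(T_t)_{t\geq 0}$ be a bounded $C_0$-semigroup with generator
$G$. It is bounded analytic if and only if $t\norm{GT_t}$ is bounded for $t>0$. This is also
equivalent to the boundedness of $\lambda R(\lambda,G)$ for $\re\lambda>0$. See
\cite[Section II.4]{EN} for these facts.

\begin{Thm}\label{semigroup}
Let $(T_t)_{t\geq 0}$ be a $C_0$-semigroup on a super-reflexive space $X$. The following are
equivalent.
\begin{itemize}
\item[(i)] $(T_t)_{t\geq 0}$ is a bounded analytic semigroup.
\item[(ii)] There exist a super-reflexive space $Y$, a $C_0$-group $(V_t)_{t\in\R}$ of isometries
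of $Y$ and bounded maps $J\colon X\to Y$ and $Q\colon Y\to X$ such that
$$
T_{|t|}=QV_tJ,\qquad t\in\R.
$$
\end{itemize}
If the $T_t$ are contractions, then $J$ can be chosen isometric and $Q$ contractive.
\end{Thm}

\begin{proof}
Assume (i). For $n,m\geq 1$ we have
$$
\norm{T_{(n+1)/m}-T_{n/m}}\leq\int_{n/m}^{(n+1)/m}\norm{GT_t}\,dt\leq\frac Cn .
$$
Hence $\bigoplus_{m\geq 1}T_{1/m}$ is a Ritt operator on $\ell^2(X)$. Theorem \ref{main} provides
one super-reflexive space $Y_0$, an invertible isometry $U$ of $Y_0$ and uniformly bounded maps
$J_m,Q_m$ such that $Q_mU^nJ_m=T_{|n|/m}$ for all $n\in\Z$ and $m\geq 1$.

For a finitely supported function $f\colon\R\to X$, let
$$
|f|=\lim_{m,\U}\Bigl(\int_0^1\Bigl\Vert\sum_tU^{\lfloor mt+v\rfloor}J_mf(t)\Bigr\Vert^2\,dv\Bigr)^{1/2}.
$$
The Hausdorff completion $Y'$ for this seminorm embeds into an ultrapower of $L^2(0,1;Y_0)$, so it
is super-reflexive. The integrand is a $1$-periodic function of $v\in\R$. Therefore the
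translations $(V_tf)(t')=f(t'-t)$ form a group of isometries of $Y'$. Let $Jx$ be the function
equal to $x$ at $0$ and to $0$ elsewhere. By strong continuity of $(T_t)$, we have
$$
\lim_{m\to\infty}\int_0^1Q_m\sum_tU^{\lfloor mt+v\rfloor}J_mf(t)\,dv=\sum_tT_{|t|}f(t).
$$
So the right hand side defines a bounded map $Q\colon Y'\to X$, and $QV_tJ=T_{|t|}$.

Let $Y$ be the quotient of $Y'$ by the invariant subspace $\bigcap_t{\rm Ker}(QV_t)$, and keep the
same notation for the induced maps. The vectors $V_tJx$ span a dense subspace of $Y$. The
functionals $V_t^*Q^*x^*$ separate the points of $Y$, so by reflexivity they span a dense subspace
of $Y^*$. Hence $(V_t)$ is weakly continuous. By \cite[Thm. I.5.8]{EN} it is strongly continuous,
which proves (ii). The last assertion of the theorem is obtained by renorming $Y$ as in Corollary
\ref{joint}.

Conversely, assume (ii) and let $M=\norm{J}\norm{Q}$, so that $\norm{T_t}\leq M$. Let
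$\beta\in\R\setminus\{0\}$ and $h=\pi/(2|\beta|)$. Then $V_h$ is a symmetric dilation of $T_h$, and
$e^{i\beta h}=\pm i$. By Lemma \ref{converse}, any $x$ in the domain of $G$ satisfies
$$
2c\norm{x}\leq\norm{e^{i\beta h}x-T_hx}\leq Mh\,\norm{(i\beta-G)x},
$$
where $c>0$ does not depend on $\beta$. The spectrum of $G$ lies in the closed left half-plane, so
its purely imaginary points are approximate eigenvalues. It follows that $i\beta\notin\sigma(G)$
and that $\beta R(i\beta,G)$ is bounded for $\beta\neq 0$. We also have
$\norm{R(\lambda,G)}\leq M/\re\lambda$ for $\re\lambda>0$. The Neumann series argument used for
Theorem \ref{main} now shows that $\lambda R(\lambda,G)$ is bounded for $\re\lambda>0$. This
proves (i).
\end{proof}

\end{document}
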